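\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Hh}{\mathsf H}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathbf d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\g}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\title[The zero surface tension limit on the whole classical lifespan]{The zero surface tension limit for the Stefan problem on the whole classical lifespan}
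\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-phase Stefan problem, with and without surface tension, in any dimension. For every bounded nonnegative initial temperature that is smooth near a smooth initial interface, we construct a unique solution of the classical problem whose free boundary is a smooth function of $\sqrt t$. Neither the Taylor sign condition nor any compatibility condition is imposed. On every compact time interval on which this solution stays smooth, we prove that the solutions with surface tension $\sigma$ and the same data exist for small $\sigma$, and are $C^\infty$ functions of $\sigma$ up to $\sigma=0$. In particular they converge at the rate $\sigma$. Examples show that the rate and the time interval are optimal, and that the limit fails in general for a receding front.
\end{abstract}
\maketitle

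\section{Introduction}

\subsection{The problem formulation}
Let $d\ge2$ and let $\M$ be $\R^d$ or $\T^{d-1}\times\R$. A liquid of temperature $p$ occupies a bounded open set $\Omega(t)\subset\M$ with boundary $\Gamma(t)$, and
\begin{subequations}\label{stefan}
\begin{alignat}{2}
p_t-\Delta p&=0&&\quad\text{in }\Omega(t),\label{heat}\\
V+\g_np&=0&&\quad\text{on }\Gamma(t),\label{flux}\\
p&=\sigma\kappa&&\quad\text{on }\Gamma(t),\label{GT}\\
\Omega(0)=\Omega,\quad p(0,\cdot)&=p_0.&&\label{init}
\end{alignat}
\end{subequations}
Here $n$ is the outward unit normal, $V$ is the outward normal velocity, and $\kappa=\dv_{\Gamma(t)}n$ is the mean curvature, positive for balls. With these signs a warm liquid expands. The constant $\sigma\ge0$ is the surface tension, and $\sigma=0$ is the \emph{classical Stefan problem}.

Had\v zi\'c and Shkoller \cite{HS} proved that, as $\sigma\to0$, solutions of \eqref{stefan} converge to the classical solution on a short time interval, for $d=2,3$. Their data satisfy the \emph{Taylor sign condition} $-\g_np_0>0$ on $\Gamma(0)$. The data also depend on $\sigma$, so as to satisfy two compatibility conditions for each $\sigma$. We remove these restrictions and find the rate of convergence.

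\subsection{The initial data and the class of solutions}
Throughout, $\Omega$ is a bounded open set with smooth boundary $\Gamma$, outward normal $N$ and mean curvature $\kappa_0$. An \emph{initial temperature} is a function $p_0\in L^\infty(\Omega)$ which near $\Gamma$ is smooth up to $\Gamma$. It need not vanish on $\Gamma$. A \emph{smooth family} of initial temperatures has the form $p_0^\sigma=p_0+\sigma\psi(\sigma,\cdot)$ with $\psi\in C^\infty(\R\times\overline\Omega)$. The main case is $\psi=0$. The slab with an insulated lid studied in \cite{HS} fits this setting after even reflection across the lid.

Incompatible data move the interface by a distance of order $\sqrt t$, so we use the time variable $r=\sqrt t$.

\begin{definition}
A \emph{regular motion} on $[0,T]$ is a family $\Omega(t)=\Psi(\sqrt t,\Omega)$, where $\Psi\in C^\infty([0,\sqrt T]\times\overline\Omega;\M)$, each $\Psi(r,\cdot)$ is an embedding, and $\Psi(0,\cdot)=\mathrm{Id}$. A \emph{regular solution} is a regular motion together with a bounded function $p$, smooth up to $\Gamma(t)$ for $t>0$, such that \eqref{heat}--\eqref{GT} hold for $t>0$ and $q:=p\circ\Psi\to p_0$ in $L^2(\Omega)$ as $t\to0$. Uniqueness always refers to $(\Omega(t),p)$ and not to $\Psi$.
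\end{definition}

\subsection{Notation}
We write $y$ for the signed distance to $\Gamma$, negative in $\Omega$, and use the coordinates $x+yN(x)$, $x\in\Gamma$, near $\Gamma$. At a fixed time, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$, while $\la\cdot,\cdot\ra$ and $|\cdot|$ refer to $L^2(\Gamma)$.

Let $Z_0=t\g_t=\frac r2\g_r$, and let $X$ be $\overline\Omega$ or $\Gamma$. We denote by $\Hh^n$ the Sobolev space on $(0,T]\times X$ built from $Z_0$, $\nabla$ and the measure $dx\,dt/t$. It is the usual Sobolev space in the variables $(\log t,x)$. We set
\[
\|f\|_n=\|f\|_{\Hh^n}+\|t^{-n}f\|_{\Hh^0},\qquad [c]_n=\sum_{i+l\le n}\sup|Z_0^i\nabla^lc|.
\]
The graded Fr\'echet spaces defined by these two families of norms are $\F(X)$ and $\B(X)$. Thus $\F$ consists of the smooth functions that are \emph{flat} at $t=0$, that is, vanish there to infinite order. The space $\B$ contains every smooth function of $(r,x)$. Appendix~\ref{app} collects what we need about these spaces and about tame maps.

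\subsection{Local-in-time well-posedness}
\begin{theorem}[Well-posedness without nondegeneracy or compatibility]\label{T1}
Let $p_0$ be an initial temperature.
\begin{enumerate}
\item[(a)] If $\sigma=0$ and $p_0\ge0$, then \eqref{stefan} has a regular solution on some interval $[0,T]$. Every regular solution has $V\ge0$, and any two agree as long as both exist.
\item[(b)] If $\sigma=0$, and $p_0=0$ and $-\g_Np_0>0$ on $\Gamma$, then on some interval $[0,T]$ there is a unique regular solution, and $\inf V>0$.
\item[(c)] If $\sigma>0$, a regular solution exists on some interval if and only if $p_0-\sigma\kappa_0>-1$ on $\Gamma$. Any two agree as long as both exist.
\end{enumerate}
\end{theorem}

\subsection{The vanishing surface tension limit}
Our main result asks only that the classical front does not recede. The front may be stationary, and $T$ need not be small.

\begin{theorem}[Smooth dependence on the surface tension]\label{T2}
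Let $(\Psi^0,p^0)$ be a regular solution of the classical Stefan problem on $[0,T]$ with initial temperature $p_0$ and $V\ge0$. Let $p_0^\sigma$ be a smooth family with $p_0^0=p_0$. Then there is $\sigma_0>0$ such that, for $0<\sigma\le\sigma_0$, problem \eqref{stefan} with initial temperature $p_0^\sigma$ has a unique regular solution $(\Psi^\sigma,p^\sigma)$ on $[0,T]$. The maps $\Psi^\sigma$ can be chosen so that, with $q^\sigma=p^\sigma\circ\Psi^\sigma$,
\[
\Psi\in C^\infty\big([0,\sigma_0]\times[0,\sqrt T]\times\overline\Omega\big),\qquad q\in C^\infty\big([0,\sigma_0]\times(0,T]\times\overline\Omega\big),
\]
and every $\g_\sigma^kq$ is bounded. In particular the solution has an asymptotic expansion to all orders in $\sigma$, and for every $l$ and all $0<t\le T$,
\begin{equation}\label{rate}
\|\Psi^\sigma-\Psi^0\|_{C^l(\overline\Omega)}\le C_l\,\sigma\sqrt t,\qquad\|q^\sigma-q^0\|_{L^\infty(\Omega)}\le C\sigma.
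\end{equation}
\end{theorem}

Let $T^\sigma\in[0,\infty]$ be the supremum of the times up to which a regular solution exists. The two theorems give at once:

\begin{corollary}\label{C1}
Let $p_0\ge0$, and use the same data $(\Omega,p_0)$ for all $\sigma$. Then $\liminf_{\sigma\to0}T^\sigma\ge T^0>0$, and \eqref{rate} holds on $[0,T]$ for every $T<T^0$.
\end{corollary}

\begin{theorem}[Sharpness]\label{T3}
\leavevmode
\begin{enumerate}
\item[(i)] In Theorem~\ref{T2}, suppose that $\g_\sigma p_0^\sigma|_{\sigma=0}\ne\kappa_0$ at some point of $\Gamma$. This always holds if $\M=\R^d$ and $p_0^\sigma=p_0$. Then the Hausdorff distance between $\Gamma^\sigma(t)$ and $\Gamma^0(t)$ is at least $c\,\sigma\sqrt t$ for small $\sigma$ and $t$, where $c>0$.
\item[(ii)] There are data with $p_0\ge0$ for which $T^\sigma\to T^0<\infty$.
\item[(iii)] There are data with $p_0\ge0$ and $T^0=\infty$ for which the convergence is not uniform on $[0,\infty)$.
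\item[(iv)] Suppose that $p_0=0$ on $\Gamma$ and $-\g_Np_0<0$ at some point of $\Gamma$. Then there is $\psi\in C^\infty(\overline\Omega)$, vanishing to infinite order on $\Gamma$, such that the classical problem with initial temperature $p_0+\lambda\psi$ has a regular solution for at most one $\lambda\in\R$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our data are $C^\infty$ near $\Gamma$ and we do not count derivatives, so the finite Sobolev regularity allowed in \cite{HS} is not recovered. We also prove nothing about weak solutions with surface tension after the time $T^0$.
\end{remark}

\subsection{Prior results and a motivation for the present approach}
Local classical solutions for $\sigma=0$ go back to \textsc{Meirmanov} \cite{Me} and \textsc{Hanzawa} \cite{Han}. See also \textsc{Bizhanova} \cite{Bi} for H\"older spaces with time weights, and \textsc{Pr\"uss, Saal and Simonett} \cite{PSS07}. These perturbative theories use a nonvanishing temperature gradient at the interface. For $p_0\ge0$, the time integration of \textsc{Duvaut} \cite{Du} gives an obstacle problem in which that condition plays no role. It yields smoothness near regular points for $t>0$, by work of \textsc{Caffarelli} \cite{Ca} and \textsc{Kinderlehrer and Nirenberg} \cite{KN}. This structure is lost when $\sigma>0$. For fixed $\sigma>0$ we refer to \textsc{Luckhaus} \cite{Lu} and \textsc{Escher, Pr\"uss and Simonett} \cite{EPS}.

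Concerning small $\sigma$, \textsc{Friedman and Reitich} \cite{FR} studied the problem linearized in $\sigma$. \textsc{Bazalii and Degtyarev} \cite{BD} proved convergence when a kinetic term tends to zero together with the curvature term. \textsc{Pr\"uss, Saal and Simonett} \cite{PSS} obtained uniform maximal regularity and convergence for a linear two-phase model with flat interface, positive Taylor coefficients and compatible data. The closest result is that of \cite{HS} described above, which has no rate. For the Muskat problem under a strict Rayleigh--Taylor condition, a rate was obtained by \textsc{Flynn and Nguyen} \cite{FN}. We know of no earlier result on the limit for \eqref{stefan} that allows a degenerate Taylor coefficient or incompatible data, or that gives smoothness in $\sigma$.

\subsection{Methodology and outline of the paper}
The proof has three ingredients.

First, we describe the initial layer by the heat flow in all of $\M$ of an extension of $p_0$ that jumps across $\Gamma$. The jump can be chosen so that both boundary conditions hold to infinite order in $\sqrt t$. The leading term is Neumann's similarity solution, and the remaining unknowns are flat.

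Second, we estimate the linearized problem in a dual norm. The energy of \cite{HS} controls the interface through $\int_\Gamma(-\g_np)\rho^2$, where $\rho$ is its displacement, and so needs a strict sign. In the $H^{-1}$ norm of the linearized enthalpy this integral appears as dissipation, and $\rho$ is controlled without it. The lower bound $-\g_np\ge-C\sigma/\sqrt t$ then suffices. The use of $H^{-1}$ for the classical problem is due to the theory of monotone operators \cite{Br}. A large power of $1/t$ absorbs the singular coefficients.

Third, the linear estimate loses derivatives, and we use the Nash--Moser theorem, as Hanzawa did for $\sigma=0$. The cutoff in time that gives local existence is borrowed from \textsc{Hamilton} \cite{Ham2}. We solve the Dirichlet problem exactly for each trial interface. This makes the lower bound on $-\g_np$ available in a whole neighborhood of the solution.

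Section~\ref{S2} contains the linear theory and the proof of Theorem~\ref{T1}. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{S3} and~\ref{S4}.

\section{Local well-posedness}\label{S2}

\subsection{The initial layer}
Let $\bar p_0$ be a bounded, compactly supported extension of $p_0$ to $\M$ that is smooth near $\Gamma$. For $f\in C_c^\infty(\M)$ put $f_j=\g_y^jf|_\Gamma$ and
\begin{equation}\label{P}
P=e^{t\Delta}\big(\bar p_0+f\mathbf 1_{\M\setminus\Omega}\big),\qquad\Theta(r,x,z)=P\big(r^2,x+rzN(x)\big).
\end{equation}
For every $f$, the function $P$ solves the heat equation and has initial value $p_0$ in $\Omega$. We need the positive functions
\[
I_j(z)=\frac1{\sqrt{4\pi}}\int_0^\infty e^{-(z-\eta)^2/4}\,\frac{\eta^j}{j!}\,d\eta .
\]
Integration by parts gives, for $j\ge1$,
\begin{equation}\label{rec}
I_j'=I_{j-1},\qquad I_{j-1}+\tfrac z2I_j=\tfrac{j+1}2I_{j+1},\qquad I_0''=-\tfrac z2I_0'.
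\end{equation}

\begin{lemma}\label{L:theta}
The function $\Theta$ is smooth up to $r=0$, also in any parameter on which $\bar p_0$ and $f$ depend smoothly. Its Taylor coefficients in $r$ are
\[
\Theta_0=p_0+f_0I_0(z),\qquad\Theta_j=f_jI_j(z)+\Theta_j^\flat,
\]
where $\Theta_j^\flat$ is determined by $\bar p_0,f_0,\dots,f_{j-1}$. If $f_0=0$, then $\Theta_1^\flat=z\,\g_Np_0$.
\end{lemma}

\begin{proof}
Near $\Gamma$, the function $e^{t\Delta}\bar p_0$ is smooth up to $t=0$. In the heat integral of $f\mathbf 1_{\M\setminus\Omega}$, points at a positive distance from $x$ contribute a flat function. Near $x$ use normal coordinates $(x',y')$, and substitute $x'=x+r\xi$, $y'=r\eta$ with $\eta>0$. The Gaussian becomes $e^{-Q/4}$, where $Q$ is smooth in $(r,x,z,\xi,\eta)$ and has derivatives of polynomial growth. Moreover $Q\ge c(|\xi|^2+(z-\eta)^2)$, and $Q=|\xi|_x^2+(z-\eta)^2$ at $r=0$, with $|\cdot|_x$ the metric of $\Gamma$. We may therefore differentiate under the integral sign. In the coefficient of $r^j$, the function $f_j$ enters only through the term $f_j(x)(r\eta)^j/j!$ of the Taylor expansion of $f(x+r\xi,r\eta)$.
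\end{proof}

For small $r$, the boundary of a regular motion is a graph $y=r\ell(r,x)$ with $\ell$ smooth. Let $\ell_j(x)$ be the Taylor coefficients of $\ell$ in $r$. For $p=P$, conditions \eqref{GT} and \eqref{flux} read
\begin{equation}\label{bc}
\Theta(r,x,\ell)=\sigma\kappa,\qquad\tfrac12\g_r(r\ell)+\Theta_z(r,x,\ell)-r^2g^{ik}\,\g_i\ell\,\Theta_{x_k}(r,x,\ell)=0.
\end{equation}
Here $g^{ik}$ is the inverse metric of the surface at distance $r\ell$ from $\Gamma$, and \eqref{flux} has been multiplied by $r/(n\cdot N)$.

\begin{lemma}\label{L:formal}
The equations \eqref{bc} can be satisfied to infinite order at $r=0$ if and only if
\begin{equation}\label{adm}
p_0-\sigma\kappa_0>-1\quad\text{on }\Gamma.
\end{equation}
The functions $\ell_j$ and $f_j$ are then unique, and they are smooth in $x$ and in parameters. Moreover $\ell_0=S^{-1}(p_0-\sigma\kappa_0)$, where $S:\R\to(-1,\infty)$ is an increasing diffeomorphism with $S(0)=0$. If $\sigma=0$ and $p_0|_\Gamma=0$, then $\ell_0=0$ and $\ell_1=-\g_Np_0$.
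\end{lemma}

\begin{proof}
At order zero, $p_0+f_0I_0(\ell_0)=\sigma\kappa_0$ and $f_0I_0'(\ell_0)=-\ell_0/2$. Hence $p_0-\sigma\kappa_0=S(\ell_0)$, where
\[
S(z)=\frac{zI_0(z)}{2I_0'(z)}=\frac z2\int_0^\infty e^{z\eta/2-\eta^2/4}\,d\eta=-1+\int_0^\infty\frac\eta2\,e^{z\eta/2-\eta^2/4}\,d\eta.
\]
The last expression shows that $S'>0$ and that the range of $S$ is $(-1,\infty)$.

Let $j\ge1$. The coefficient of $r^j$ in $\kappa$ involves only $\ell_0,\dots,\ell_{j-1}$. Also $f_0I_0''(\ell_0)=\ell_0^2/4$. So the equations of order $j$ are
\[
\begin{pmatrix}I_j&-\ell_0/2\\ I_{j-1}&\frac{j+1}2+\frac{\ell_0^2}4\end{pmatrix}\begin{pmatrix}f_j\\ \ell_j\end{pmatrix}=\text{terms already determined},
\]
with the $I$'s evaluated at $\ell_0$. Applying \eqref{rec} twice, the determinant equals
\[
\tfrac{j+1}2\big(I_j+\tfrac{\ell_0}2I_{j+1}\big)=\tfrac{(j+1)(j+2)}4\,I_{j+2}>0.
\]
If $\sigma=0$ and $p_0|_\Gamma=0$, then $\ell_0=f_0=0$, and the equations of order one give $f_1=0$ and $\ell_1=-\g_Np_0$.
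\end{proof}

We call a regular motion \emph{adapted} to $(\sigma,p_0)$ if its $\ell$ has these Taylor coefficients. By Borel's lemma, adapted motions exist on a short interval, and there is an $f$ with the prescribed $f_j$. Both can be chosen smooth in parameters. With this $f$, the functions $\sigma\kappa-P$ and $V+\g_nP$ are flat on the boundary of any adapted motion.

\subsection{The linearized system}
Consider, for unknowns $u$ on $\Omega$ and $\rho$ on $\Gamma$,
\begin{subequations}\label{lin}
\begin{alignat}{2}
\g_tu-\dv(A\nabla u)+t^{-1/2}B\cdot\nabla u&=F&&\quad\text{in }\Omega,\label{lin1}\\
\g_t\rho+t^{-1/2}b\cdot\nabla\rho+t^{-1}c\rho+N\cdot A\nabla u&=f&&\quad\text{on }\Gamma,\label{lin2}\\
u-t^{-1/2}a\rho-\sigma L\rho&=g&&\quad\text{on }\Gamma.\label{lin3}
\end{alignat}
\end{subequations}
Here $b$ is tangent to $\Gamma$, and $L=-G:\nabla_\Gamma^2+G_1\cdot\nabla_\Gamma+G_0$. The tensors $A$ and $G$ are symmetric, and all coefficients $\cc=(A,B,a,b,c,G,G_1,G_0)$ belong to $\B$. For some $M\ge1$ we assume
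\begin{gather}
[\cc]_3\le M,\qquad A\ge M^{-1},\qquad G\ge M^{-1},\qquad0\le\sigma\le M,\label{H1}\\
a\ge-M\sigma.\label{H2}
\end{gather}

\begin{prop}[Uniform linear estimate]\label{P:lin}
Assume \eqref{H1} and \eqref{H2}. For every $\dd=(F,f,g)\in\F$, the system \eqref{lin} has exactly one solution $(u,\rho)\in\F$, and
\begin{equation}\label{tame}
\|(u,\rho)\|_n\le C_n\big(\|\dd\|_{n+n_0}+[\cc]_{n+n_0}\|\dd\|_{n_0}\big).
\end{equation}
The integer $n_0$ and the sequence $C_n$ depend only on $M$, $T$ and $\Omega$. The solution is \emph{causal}: if $\dd=0$ for $t\le t_1$, then $(u,\rho)=0$ for $t\le t_1$.
\end{prop}

The proof takes the next three subsections.

\subsection{The energy function}
Let $\gamma,K\ge1$ be parameters, and put
\[
m(t)=\frac\gamma t+K,\qquad\delta=K^{-1/2},\qquad\text{so that}\qquad\frac1{mt}\le\frac1\gamma,\quad\frac1{m^2t}\le\delta^2.
\]
We use the time-dependent norms
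\[
\|\varphi\|_*^2=\|\nabla\varphi\|^2+m\|\varphi\|^2,\qquad|\rho|_\pm=|(m-\Delta_\Gamma)^{\pm1/4}\rho|.
\]
Fix smooth vector fields $Z_1,\dots,Z_{i_0}$ on $\overline\Omega$ that satisfy $Z_iy=0$ near $\Gamma$. We choose them to span the tangent spaces of the level sets of $y$ in a collar of $\Gamma$, and all directions outside that collar. The following standard facts hold uniformly in $m\ge1$. The trace satisfies $m^{1/4}|\varphi|\le|\varphi|_+\le C\|\varphi\|_*$ and has a bounded right inverse. Multiplication by a function is bounded for $|\cdot|_\pm$ in terms of its $C^1$ norm. Finally,
\begin{equation}\label{pm}
|\rho|_+\le C\sum_{i\ge1}|Z_i\rho|_-+Cm^{1/2}|\rho|_-.
\end{equation}

To accommodate commutators and a regularization, we enlarge \eqref{lin}. Write $\omega=\g_t\rho+t^{-1/2}b\cdot\nabla\rho+t^{-1}c\rho$, and consider
\begin{subequations}\label{gen}
\begin{align}
\g_tu-\dv(A\nabla u+W)+t^{-1/2}B\cdot\nabla u&=F,\\
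\omega+N\cdot(A\nabla u+W)&=f,\\
u|_\Gamma&=t^{-1/2}a\rho+\sigma L\rho+\varepsilon Z_0\rho+g+\sigma g',\label{gen3}
\end{align}
\end{subequations}
where $0\le\varepsilon\le\delta\sigma$, and the unknowns and sources lie in $\F$. The first two equations give, for $\varphi\in H^1(\Omega)$,
\begin{equation}\label{weak}
(\g_tu,\varphi)+\la\omega,\varphi\ra+(A\nabla u,\nabla\varphi)+t^{-1/2}(B\cdot\nabla u,\varphi)=(F,\varphi)-(W,\nabla\varphi)+\la f,\varphi\ra.
\end{equation}
We measure the solution and the sources by
\begin{align*}
D&=D[u,\rho]=\|u\|^2+m|\rho|_-^2+\sigma|\rho|_{H^1}^2,\\
\Nn&=m^{-1}\big(\|W\|^2+|f|_-^2+|g|_+^2\big)+m^{-2}\|F\|^2+\sigma|g'|_{H^{-1}}^2.
\end{align*}
The coefficient $a$ does not appear in $D$. We also set $D_+=D+\sum_{i\ge0}D[Z_iu,Z_i\rho]$. By \eqref{pm},
\begin{equation}\label{plus}
(mt)^{-1/2}|\rho|_+\le C\big(\delta D_+^{1/2}+D^{1/2}\big).
\end{equation}

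\subsection{The energy estimates}
In this subsection, constants depend only on $M$, $T$ and $\Omega$.

\begin{lemma}\label{L:basic}
There are constants $\gamma_0\ge1$ and $C_0\ge4$ such that, for $\gamma\ge\gamma_0$, $K\ge1$ and $w(t)=t^{-C_0\gamma}e^{-C_0Kt}$, every solution of \eqref{gen} satisfies
\[
\int_0^{t_1}wD\,dt\le C\int_0^{t_1}w\,\Nn\,dt,\qquad0<t_1\le T.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The dual norm.} Let
\[
\fa(\phi,\varphi)=(A\nabla\phi,\nabla\varphi)+m(\phi,\varphi)+t^{-1/2}\la(B\cdot N)\phi,\varphi\ra.
\]
Since $t^{-1/2}|\varphi|^2\le C\gamma^{-1/2}\|\varphi\|_*^2$, the quadratic form $\fa(\varphi,\varphi)$ is equivalent to $\|\varphi\|_*^2$ when $\gamma$ is large. Define $\phi(t)$, which is smooth by elliptic regularity, and $E(t)$ by
\begin{equation}\label{phi}
\fa(\phi,\varphi)=(u,\varphi)+\la\rho,\varphi\ra\quad\text{for all }\varphi\in H^1(\Omega),\qquad E=\fa(\phi,\phi).
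\end{equation}
Taking $\varphi=\phi$ gives $mE\le CD$. Taking for $\varphi$ the extension of an arbitrary boundary function gives
\begin{equation}\label{rho}
m|\rho|_-^2\le C\big(mE+\|u\|^2\big).
\end{equation}

\emph{Step 2. The energy identity.} Differentiating \eqref{phi} in time, we get
\[
(\g_tu,\phi)+\la\g_t\rho,\phi\ra=\tfrac12E'+\tfrac12(\g_t\fa)(\phi,\phi).
\]
An integration by parts gives
\[
(A\nabla u,\nabla\phi)+t^{-1/2}(B\cdot\nabla u,\phi)=\fa(u,\phi)-m(u,\phi)-t^{-1/2}(u,\dv(B\phi)),
\]
and $\fa(u,\phi)=\|u\|^2+\la\rho,u\ra$ by \eqref{phi}. So \eqref{weak} with $\varphi=\phi$ becomes
\begin{equation}\label{id}
\tfrac12E'+\|u\|^2+\la\rho,u\ra=m(u,\phi)+\mathcal R+(F,\phi)-(W,\nabla\phi)+\la f,\phi\ra,
\end{equation}
where
\[
\mathcal R=-\tfrac12(\g_t\fa)(\phi,\phi)+t^{-1/2}(u,\dv(B\phi))-t^{-1}\la c\rho,\phi\ra-t^{-1/2}\la b\cdot\nabla\rho,\phi\ra.
\]

\emph{Step 3. The error terms.} The first three terms of $\mathcal R$ are bounded by constant multiples of $t^{-1}E$, $t^{-1/2}\|u\|E^{1/2}$ and $t^{-1}|\rho|_-E^{1/2}$ respectively. For the fourth, extend $b$ to a vector field $Y$ on $\overline\Omega$ with bounded $C^1$ norm. By \eqref{phi},
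\[
-\la b\cdot\nabla\rho,\phi\ra=\fa(\phi,Y\phi)-(u,Y\phi)+\la\rho\dv_\Gamma b,\phi\ra.
\]
In each of the three integrands of $\fa(\phi,Y\phi)$, the leading part is $\frac12Y$ applied to the corresponding integrand of $\fa(\phi,\phi)$. As $Y$ is tangent to $\Gamma$, it can be integrated by parts without boundary terms, and $|\fa(\phi,Y\phi)|\le CE$. So the fourth term obeys the same bounds as the first three. Using $t^{-1}\le m/\gamma$ and $mE\le CD$, we obtain
\[
|\mathcal R|\le C\gamma^{-1/2}D.
\]
The last three terms of \eqref{id} are at most $C\Nn^{1/2}D^{1/2}$, and $m(u,\phi)\le\frac12\|u\|^2+CmE$.

\emph{Step 4. The boundary term.} By \eqref{gen3}, \eqref{H2} and G\aa rding's inequality for $L$,
\[
\la\rho,u\ra\ge\frac\sigma{2M}|\rho|_{H^1}^2+\frac{\varepsilon t}2\frac d{dt}|\rho|^2-C\sigma t^{-1/2}|\rho|^2-C\Nn^{1/2}D^{1/2}.
\]
For $m\ge1$ and $\mu\ge0$ we have $m^{1/2}\le\mu+\sqrt2\,m(m+\mu)^{-1/2}$, as one sees by separating $\mu\ge m$ from $\mu<m$. Applying this to the eigenvalues $\mu$ of $-\Delta_\Gamma$ gives
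\[
\sigma t^{-1/2}|\rho|^2\le\gamma^{-1/2}\sigma m^{1/2}|\rho|^2\le C\gamma^{-1/2}D.
\]

\emph{Step 5. Conclusion.} Add $mE$ to both sides of \eqref{id} and use \eqref{rho}. For large $\gamma$ we find, with $c_0>0$,
\[
E'+\varepsilon t\frac d{dt}|\rho|^2+c_0D\le C_0mE+C\Nn.
\]
Multiply by $w$, which satisfies $w'=-C_0mw$, and integrate. By flatness there is no contribution from $t=0$. The term with $\varepsilon$ has a nonnegative integral, because $tw$ is decreasing.
\end{proof}

\begin{lemma}\label{L:grad}
At each time, $m^{-1}\|\nabla u\|^2\le C\delta D_++C\delta^{-1}(D+\Nn)$.
\end{lemma}

\begin{proof}
Take $\varphi=u/m$ in \eqref{weak}. Since $m^{-1}|(\g_tu,u)|\le\|Z_0u\|\|u\|$, Young's inequality gives
\[
m^{-1}\|\nabla u\|^2\le C\big(D_+^{1/2}D^{1/2}+D+\Nn+m^{-1}|\la\omega,u\ra|\big).
\]
We have $t\omega=Z_0\rho+t^{1/2}b\cdot\nabla\rho+c\rho$, and therefore
\[
m^{-1}|\omega|_-\le Cm^{-1/2}D_+^{1/2},\qquad m^{-1}\sigma^{1/2}|\omega|_{H^1}\le CD_+^{1/2}.
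\]
Insert \eqref{gen3} in $\la\omega,u\ra$. Use the first bound and \eqref{plus} for the terms $t^{-1/2}a\rho$ and $g$. Use the second bound and $\varepsilon\le\delta\sigma$ for the other three terms. This gives
\[
m^{-1}|\la\omega,u\ra|\le CD_+^{1/2}\big(\delta D_+^{1/2}+D^{1/2}+\Nn^{1/2}\big),
\]
and the lemma follows from Young's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{P:lin}}
Uniqueness and causality follow from Lemma~\ref{L:basic}. In Steps 1--3 we prove \eqref{tame} for a solution of \eqref{gen} with $W=0$ and $g'=0$.

\emph{Step 1. Commutators.} For a vector field $U$ and $Z=Z_i$ with $i\ge1$,
\[
Z\dv U=\dv[Z,U]+U\cdot\nabla\dv Z,\qquad Z(N\cdot U)=N\cdot[Z,U]\quad\text{on }\Gamma.
\]
The second identity holds because $N=\nabla y$ and $Zy=0$. Also $[Z,A\nabla u]=A\nabla Zu+(\mathcal L_ZA)\nabla u$, where $\mathcal L_Z$ is the Lie derivative. To commute $Z_0$, we first multiply the two evolution equations by $t$, which turns $\g_t$ into $Z_0$. The term $\varepsilon Z_0\rho$ produces no commutator.

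Let $Z^\alpha$ be a word of length $s$ in $Z_0,\dots,Z_{i_0}$. By induction on $s$, the pair $(u_\alpha,\rho_\alpha)=(Z^\alpha u,Z^\alpha\rho)$ solves \eqref{gen}. Its sources are derivatives of $\dd$ of order at most $s$, plus finite sums of terms
\begin{gather*}
W:\ c_k\nabla u_\beta,\qquad F:\ t^{-1/2}c_k\nabla u_\beta,\qquad f:\ t^{-1/2}c_k\cdot\nabla\rho_\beta+t^{-1}c_k\rho_\beta,\\
g:\ t^{-1/2}c_k\rho_\beta,\qquad g':\ L_k\rho_\beta.
\end{gather*}
Here $1\le k\le s$ and $|\beta|\le s-k$. Each $c_k$ is a linear combination, with fixed coefficients in $\B$, of derivatives of $\cc$ of order at most $k$. Each $L_k$ is a second-order operator on $\Gamma$ with such coefficients. By \eqref{plus} and $(m^2t)^{-1}\le\delta^2$, each of these terms contributes to $\Nn^{1/2}$ at most
\begin{equation}\label{comm}
C[\cc]_{k+1}\Big(m^{-1/2}\|\nabla u_\beta\|+\delta D_+[u_\beta,\rho_\beta]^{1/2}+D[u_\beta,\rho_\beta]^{1/2}\Big).
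\end{equation}

\emph{Step 2. Tangential derivatives and weights.} Fix an integer $\lambda_0\ge C_0\gamma_0/2$. Given an integer $\lambda\ge\lambda_0$, define $\gamma$ by $C_0\gamma=2\lambda+2$. Let $\Nn_\alpha$ be the source norm for $(u_\alpha,\rho_\alpha)$, and set
\[
\mathsf N_s^2=\sum_{|\alpha|\le s}\int_0^Tw\,\Nn_\alpha\,dt,\qquad\mathsf R_s=\|t^{-\lambda-1}\dd\|_{\Hh^{s+1}}.
\]
We insert Lemmas~\ref{L:basic} and~\ref{L:grad}, applied to $(u_\beta,\rho_\beta)$, into \eqref{comm}. The result is
\[
\mathsf N_s\le C\mathsf R_s+C\sum_{k=1}^s[\cc]_{k+1}\big(\delta^{1/2}\mathsf N_{s+1-k}+\delta^{-1/2}\mathsf N_{s-k}\big),
\]
where $C$ depends on $s$ and $\lambda$, but not on $K$. Now choose $K=K(s,\lambda)$ so large that the term $\delta^{1/2}\mathsf N_j$ can be absorbed at every level $j\le s$. Then
\[
\mathsf N_j\le C\mathsf R_j+C\sum_{k=1}^j[\cc]_{k+2}\,\mathsf N_{j-k},\qquad j\le s.
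\]
By Lemma~\ref{L:A}(i) and $[\cc]_2\le M$,
\[
[\cc]_{k+2}\mathsf R_{j-k}\le C\big(\mathsf R_j+[\cc]_{j+2}\mathsf R_0\big),\qquad[\cc]_{k+2}[\cc]_{j-k+2}\le C[\cc]_{j+2}.
\]
Induction on $j$ gives $\mathsf N_s\le C(\mathsf R_s+[\cc]_{s+2}\mathsf R_0)$. We have $w/m\ge ct^{-2\lambda-1}$, and $|\rho|^2\le CD_+$ by \eqref{pm}. So the two lemmas yield
\begin{equation}\label{tang}
\sum_{|\alpha|\le s}\|t^{-\lambda}u_\alpha\|_{\Hh^0}+\sum_{|\alpha|\le s-1}\|t^{-\lambda}(\nabla u_\alpha,\rho_\alpha)\|_{\Hh^0}\le C\big(\mathsf R_s+[\cc]_{s+2}\mathsf R_0\big).
\end{equation}

We use \eqref{tang} together with Lemma~\ref{L:A}(ii). The choice $\lambda=\lambda_0$, $s=n+1$ bounds $\|\rho\|_{\Hh^n}$, and the norms of $u_\alpha$ and $\nabla u_\alpha$ in $\Hh^0$ for $|\alpha|\le n$, by the right side of \eqref{tame}. The choices $s=1$ and $\lambda=n+\lambda_0$ or $\lambda=\lambda_0$ give
\begin{equation}\label{low}
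\|t^{-n}(u,\rho)\|_{\Hh^0}\le C\|\dd\|_{n+\lambda_0+3},\qquad\|t^{-1}u\|_{\Hh^1}\le C\|\dd\|_{\lambda_0+3}.
\end{equation}

\emph{Step 3. Normal derivatives.} Let $n\ge2$. In the collar, \eqref{lin1} can be solved for $\g_y^2u$:
\[
\g_y^2u=\sum_{i\ge1}e_i\cdot\nabla Z_iu+t^{-1}\big(e'\cdot\nabla u+e''Z_0u\big)+e'''F.
\]
The coefficients satisfy $[e]_k\le C(1+[\cc]_{k+1})$. Apply $\g_y^{j-2}Z^\alpha$ with $j+|\alpha|=n$, and argue by induction on the number $j$ of normal derivatives. Using Lemma~\ref{L:A}(i) for the products, we get
\begin{align*}
\|u\|_{\Hh^n}\le{}&C\sum_{|\alpha|\le n}\|(u_\alpha,\nabla u_\alpha)\|_{\Hh^0}+C\|t^{-1}u\|_{\Hh^{n-1}}+C\|F\|_{\Hh^n}\\
&+C[\cc]_n\big(\|t^{-1}u\|_{\Hh^1}+\|F\|_{\Hh^0}\big).
\end{align*}
By Lemma~\ref{L:A}(ii), the second term is at most $\frac12\|u\|_{\Hh^n}+C\|t^{-n}u\|_{\Hh^0}$. With \eqref{low}, this proves \eqref{tame}.

\emph{Step 4. Existence.} Suppose first that $\sigma>0$, $\varepsilon>0$, and that $\dd=0$ for $t\le t_0$, where $t_0>0$. On $[t_0,T]$ the coefficients are smooth. Given $\chi\in L^2((t_0,T)\times\Gamma)$, solve the parabolic equation
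\[
\varepsilon t\g_t\rho+\sigma L\rho+t^{-1/2}a\rho=\chi-g\quad\text{on }\Gamma.
\]
Then solve \eqref{lin1} with the Neumann condition $N\cdot A\nabla u=f-\omega$. In both problems the initial value at $t_0$ is zero.

Equip $L^2$ with the weight $e^{-\Lambda t}$, with $\Lambda$ large. By maximal $L^2$ regularity, the affine map $\chi\mapsto\omega$ has a Lipschitz constant independent of $\Lambda$. By the energy and trace inequalities, $\omega\mapsto u|_\Gamma$ has Lipschitz constant $O(\Lambda^{-1/2})$. So $\chi\mapsto u|_\Gamma$ has a fixed point. In the parabolic Sobolev scale, $\omega$ is as regular as $\chi$, while $u|_\Gamma$ gains at least half a derivative over $\omega$; see \cite[Chapter 4]{LM}. Compatibility is automatic because everything vanishes for $t\le t_0$. Hence the solution is smooth, and it belongs to $\F$.

In general, replace $\sigma$ by $\sigma+\eta$, take $\varepsilon=\eta^2$, and cut off $\dd$ for $t\le\eta$. Conditions \eqref{H1} and \eqref{H2} persist with $M+1$ in place of $M$. For each $n$, the requirement $\varepsilon\le\delta(\sigma+\eta)$ holds once $\eta$ is small. So \eqref{tame} bounds the solutions in every norm of $\F$ as $\eta\to0$. A subsequence converges in $\F$ to a solution of \eqref{lin}. \qed

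\subsection{The nonlinear map}
Under a regular motion $\Psi$, the heat operator pulls back to the left side of \eqref{lin1}, with $A=(\nabla\Psi)^{-1}(\nabla\Psi)^{-\mathsf T}$. The coefficient $B$ is a smooth function of $r$, $t^{1/2}\Psi_t$, $\nabla\Psi$ and $\nabla^2\Psi$. On $\Gamma$,
\begin{equation}\label{J}
N\cdot A\nabla u=J\,\g_nu,\qquad J=|(\nabla\Psi)^{-\mathsf T}N|.
\end{equation}
We use the same letter for a function on $\Omega(t)$ and for its pullback.

Take $\sigma=0$, $a=c=0$, $b=0$ and $f=0$ in Proposition~\ref{P:lin}. Then \eqref{lin2} merely defines $\rho$. So the \emph{Dirichlet problem} \eqref{lin1}, $u|_\Gamma=g$, is uniquely solvable in $\F$, with the estimate \eqref{tame}. Bounded solutions of the Dirichlet problem with given initial value are also unique, and nonnegative data give nonnegative solutions. To see this, differentiate in time the integral of the square of a difference, or of the negative part.

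\begin{lemma}\label{L:adapted}
Every regular solution satisfies \eqref{adm}, and its motion is adapted to $(\sigma,p_0)$.
\end{lemma}

\begin{proof}
Since $I_j>0$, we can choose the $f_j$ successively so that the first equation of \eqref{bc} holds to infinite order for the given $\ell$. Then $\sigma\kappa-P$ is flat on the boundary. By uniqueness for the Dirichlet problem, $p-P\in\F$. So \eqref{flux} implies that the second equation of \eqref{bc} also holds to infinite order. Now apply Lemma~\ref{L:formal}.
\end{proof}

Let $\sigma_*\ge0$, and let $p_0^\sigma$ be a smooth family satisfying \eqref{adm} at $\sigma=\sigma_*$, hence for $\sigma$ near $\sigma_*$. Let $P_\sigma$ be the corresponding function \eqref{P}, with $f$ chosen as described after Lemma~\ref{L:formal}. Let $\Psi_*$ be a regular motion on $[0,T]$ adapted to $(\sigma_*,p_0^{\sigma_*})$, and let $\nu(r,x)$ be its unit normal at $\Psi_*(r,x)$, $x\in\Gamma$.

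For small $r$, take a smooth family of motions adapted to $(\sigma,p_0^\sigma)$. Write their boundaries as $\Psi_*+\tilde k(\sigma,r,x)\nu$. The function $\tilde k$ is smooth and vanishes at $r=0$, and $\tilde k(\sigma_*,\cdot)$ is flat. Let $k$ be $\tilde k(\sigma,\cdot)-\tilde k(\sigma_*,\cdot)$ times a cutoff in $r$ equal to one near $0$. For $h\in\F(\Gamma)$ define
\begin{equation}\label{Psi}
\Psi=\Psi_*+\vartheta(y)\,\big((k+h)\nu\big)(r,x),
\end{equation}
where $\vartheta$ is a cutoff equal to one near $y=0$. For $(\sigma,h)$ near $(\sigma_*,0)$, this is a regular motion adapted to $(\sigma,p_0^\sigma)$.

Let $v\in\F(\overline\Omega)$ solve the heat equation in this moving domain with boundary value $\sigma\kappa-P_\sigma$. Then $p=P_\sigma+v$ satisfies \eqref{heat}, \eqref{GT} and \eqref{init}. The remaining equation \eqref{flux} is
\[
\Phi(\sigma,h):=(V+\g_np)\circ\Psi\big|_\Gamma=0.
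\]

\begin{lemma}\label{L:Phi}
Near $(\sigma_*,0)$, the maps $v$ and $\Phi$ are smooth tame maps into $\F$. The equation $D_h\Phi\,\dot h=f$ is equivalent to \eqref{lin} with data $(0,Jf,0)$, where
\begin{equation}\label{a}
\rho=J(\nu\cdot n)\dot h,\qquad a=-t^{1/2}J^{-1}\g_np.
\end{equation}
The coefficients $\cc$ are smooth tame maps of $(\sigma,h)$ into $\B$. For $\sigma\ge0$ they satisfy \eqref{H1} with a fixed $M$.
\end{lemma}

\begin{proof}
\emph{Step 1. Tameness.} Let $\mathbf h=(r^{-1}h,\,r^{-1}Z_0h,\,\nabla h,\,\nabla^2h)$. For small $r$, the point $\Psi(r,x)$, $x\in\Gamma$, has normal coordinates $(x',rz)$, where $x'$ and $z$ are smooth functions of $(\sigma,r,x,h/r)$. By Lemma~\ref{L:theta}, the boundary values of $P_\sigma$, $r\nabla P_\sigma$ and $r^2\nabla^2P_\sigma$ are therefore smooth functions of $(\sigma,r,x,\mathbf h)$. So are $n$, $\kappa$ and $rV$. At $\mathbf h=0$, the combinations $\sigma\kappa-P_\sigma$ and $r(V+\g_nP_\sigma)$ are flat, because the motion is adapted. By Lemma~\ref{L:A}(iii), both are smooth tame maps into $\F(\Gamma)$.

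The pulled-back Dirichlet problem is a smooth tame family of linear maps, and its inverse obeys \eqref{tame}. By Theorem~\ref{T:NM}(a), $v$ is smooth tame. Hence so is $\Phi=V+\g_nP_\sigma+\g_nv$. The boundary values of $t^{1/2}\nabla p$ and $t\nabla^2p$ are smooth tame maps into $\B(\Gamma)$.

\emph{Step 2. Linearization.} A dot denotes the derivative in the direction $\dot h$ at a fixed point of $\overline\Omega$. On $\Gamma$ write $\dot\Psi=\dot h\nu=\zeta n+\xi$, with $\xi$ tangent to $\Gamma(t)$. Let $u$ be the variation of $p$ at a fixed point of $\M$. Since $P_\sigma$ does not depend on $h$, we have $u=\dot v-((\nabla\Psi)^{-1}\dot\Psi)\cdot\nabla v\in\F$, and $u$ solves the heat equation. With $\mathrm{II}$ the second fundamental form of $\Gamma(t)$, the variation of \eqref{GT} is
\[
u+\zeta\,\g_np+\xi\cdot\nabla p=\sigma\big(-\Delta_{\Gamma(t)}\zeta-|\mathrm{II}|^2\zeta+\xi\cdot\nabla\kappa\big).
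\]
The terms containing $\xi$ cancel, because \eqref{GT} holds exactly. This is \eqref{lin3} with $g=0$, with \eqref{a}, and with $L\rho=-(\Delta_{\Gamma(t)}+|\mathrm{II}|^2)(\rho/J)$. Next, from $\Phi=(\Psi_t+\nabla p)\cdot n$,
\[
D_h\Phi\,\dot h=\g_t(\dot h\nu)\cdot n+(\Psi_t+\nabla p)\cdot\dot n+\dot h\;n\cdot(\nabla^2p)\nu+\g_nu.
\]
Here $\dot n=-\nabla_{\Gamma(t)}\zeta+\mathrm{II}\,\xi$ is a first-order tangential operator applied to $\dot h$, with coefficients in $\B$. Multiply by $J$ and use \eqref{J}. By Step 1, the result is the left side of \eqref{lin2}, with $b$ and $c$ smooth tame into $\B$.

Conversely, if $(u,\rho)$ solves \eqref{lin} with data $(0,Jf,0)$, define $\dot h$ by \eqref{a}. Then $u$ is the corresponding variation of $p$, by uniqueness for the Dirichlet problem. Finally, \eqref{H1} holds near $(\sigma_*,0)$ by continuity.
\end{proof}

Thus, wherever \eqref{H2} holds with a fixed $M$, the map $D_h\Phi$ is bijective, and its inverse is causal and satisfies a tame estimate.

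\subsection{Proof of Theorem~\ref{T1}}
We fix $\sigma=\sigma_*$ and omit it from the notation, so that $k=0$. Condition \eqref{adm} holds in cases (a) and (b), and it is necessary in (c) by Lemma~\ref{L:adapted}.

\emph{The sign condition.} Let $\Psi_*$ be an adapted motion. In case (b), assume also that its velocity has a positive lower bound. This is true on a short interval, since the velocity tends to $\ell_1=-\g_Np_0$ as $t\to0$. We claim that \eqref{H2} holds for all $h$ near $0$.

In case (a), $p\ge0$ and $p$ vanishes on the boundary, so $-\g_np\ge0$ for every $h$. In case (c), $a$ is bounded and $\sigma$ is a fixed positive number, so it suffices to enlarge $M$. In case (b), write $-\g_np=V(h)-\Phi(h)$. Both $V(h)-V(0)$ and $\Phi(h)$ depend continuously on $h$ with values in $\F$. So the claim holds if $\Phi(0)=0$, and in any case if $T$ is small.

By Theorem~\ref{T:NM}, $\Phi$ is a diffeomorphism from a neighborhood of $0$ onto a neighborhood of $\Phi(0)$ in $\F(\Gamma)$.

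\emph{Existence.} Let $\theta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Since $\Phi(0)$ is flat, $\theta(t/\eta)\Phi(0)\to\Phi(0)$ in $\F$ as $\eta\to0$. For small $\eta$ there is therefore an $h$ near $0$ with $\Phi(h)=\theta(t/\eta)\Phi(0)$. It gives a regular solution on $[0,\eta]$. The statements about $V$ follow from the previous paragraph.

\emph{Uniqueness.} Take one solution as $\Psi_*$, so that $\Phi(0)=0$. In case (b), take the solution just constructed. Suppose that a second solution agrees with it up to a maximal time $t_0<T$. Slightly beyond $t_0$, the second boundary has the form $\Psi_*+h\nu$, and $h$ vanishes to infinite order at $t_0$. For $t_0=0$ this follows from Lemma~\ref{L:adapted}. Hence
\[
h_\eta=\big(1-\theta((t-t_0)/\eta)\big)h\to0\quad\text{in }\F,\qquad\Phi(h_\eta)=0\quad\text{for }t\le t_0+\eta.
\]
For small $\eta$, the path $s\mapsto\Phi^{-1}(s\Phi(h_\eta))$, $0\le s\le1$, joins $0$ to $h_\eta$. Its derivative is $(D\Phi)^{-1}\Phi(h_\eta)$, which vanishes for $t\le t_0+\eta$ by causality. So $h=0$ up to time $t_0+\eta$, and the temperatures agree there too. This contradicts the choice of $t_0$. \qed

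\section{The vanishing surface tension limit}\label{S3}

\subsection{A rescaled equation}
Assume the hypotheses of Theorem~\ref{T2}. By Lemma~\ref{L:adapted}, we may take $\sigma_*=0$ and $\Psi_*=\Psi^0$ in \eqref{Psi}, on the whole interval $[0,T]$. Then
\[
\Phi(0,0)=0,\qquad a(0,0)=t^{1/2}J^{-1}V\ge0.
\]
Since $a(0,0)$ may vanish, \eqref{H2} can fail at points arbitrarily close to $(0,0)$. We therefore look for a correction $h=\sigma H$. Define
\[
\widehat\Phi(\sigma,H)=\int_0^1\big(\g_\sigma\Phi+D_h\Phi\,H\big)(s\sigma,s\sigma H)\,ds.
\]
This map is smooth tame, and
\begin{equation}\label{hat}
\sigma\widehat\Phi(\sigma,H)=\Phi(\sigma,\sigma H),\qquad D_H\widehat\Phi(\sigma,H)=D_h\Phi(\sigma,\sigma H).
\end{equation}
Proposition~\ref{P:lin} applies at $(0,0)$. So there is a unique $H_1\in\F(\Gamma)$ with $D_h\Phi(0,0)H_1=-\g_\sigma\Phi(0,0)$, that is, with $\widehat\Phi(0,H_1)=0$.

\begin{lemma}\label{L:sign}
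There is a constant $M$ such that $a(\sigma,\sigma H)\ge-M\sigma$ for all $(\sigma,H)$ near $(0,H_1)$ with $\sigma\ge0$.
\end{lemma}

\begin{proof}
The map $(\sigma,H)\mapsto\g_\sigma\big(a(\sigma,\sigma H)\big)$ is continuous into $\B(\Gamma)$, by Lemma~\ref{L:Phi}. Its supremum norm is therefore bounded by some $M$ on a convex neighborhood of $(0,H_1)$. Integrate in $\sigma$ and use $a(0,0)\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
To work on an open set of parameters, write $\sigma=\varsigma^2$, and consider
\[
(\varsigma,H)\mapsto\big(\varsigma,\widehat\Phi(\varsigma^2,H)\big)
\]
near $(0,H_1)$ in the tame space $\R\times\F(\Gamma)$. Its derivative is triangular. By \eqref{hat}, Lemmas~\ref{L:Phi} and~\ref{L:sign}, and Proposition~\ref{P:lin}, the derivative is invertible throughout a neighborhood, with a tame estimate. Theorem~\ref{T:NM} gives a smooth curve $H(\varsigma)$ in $\F(\Gamma)$ with $H(0)=H_1$ and $\widehat\Phi(\varsigma^2,H(\varsigma))=0$. By local uniqueness, $H$ is even.

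By \eqref{hat}, $h=\varsigma^2H(\varsigma)$ gives a regular solution on $[0,T]$ with surface tension $\sigma=\varsigma^2$. It is unique for $\sigma>0$ by Theorem~\ref{T1}(c), and it is the given solution for $\sigma=0$. The functions $h$ and $v$ are jointly smooth in $(\varsigma,r,x)$, up to $r=0$, and even in $\varsigma$. By Whitney's theorem on even functions \cite{Wh}, they are smooth in $(\sigma,r,x)$ for $\sigma\ge0$. With \eqref{Psi} and $q^\sigma=P_\sigma\circ\Psi^\sigma+v$, this proves the asserted smoothness of $\Psi$ and $q$.

Since $\Psi^\sigma(0,\cdot)=\mathrm{Id}$ for every $\sigma$, we have $\|\g_\sigma^k\Psi\|_{C^l(\overline\Omega)}\le C\sqrt t$ for $k\ge1$. The $\sigma$-derivatives of the initial value in \eqref{P} are bounded, so $|\g_\sigma^i\nabla^lP_\sigma|\le Ct^{-l/2}$. By the chain rule, every $\g_\sigma^kq$ is bounded. The case $k=1$ gives \eqref{rate}. \qed

\section{Sharpness}\label{S4}
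We prove Theorem~\ref{T3}. For a regular solution and a smooth function $\varphi(x)$, Green's formula gives
\begin{equation}\label{green}
\frac d{dt}\int_{\Omega(t)}(1+p)\varphi=\int_{\Omega(t)}p\,\Delta\varphi+\sigma\int_{\Gamma(t)}\kappa\,(V\varphi-\g_n\varphi).
\end{equation}

\subsection{The rate}
For small $r$, the surface $\Gamma^\sigma(t)$ is the graph $y=r\ell(\sigma,r,x)$, where $\ell$ is smooth by Theorem~\ref{T2}. By Lemma~\ref{L:formal}, $\ell(\sigma,0,\cdot)=S^{-1}(p_0^\sigma-\sigma\kappa_0)$. So $\g_\sigma\ell\ne0$ near $(0,0,x)$ at the given point $x$. The graphs are uniformly Lipschitz, and (i) follows. In $\R^d$, a compact hypersurface has a point where $\kappa_0\ne0$.

\subsection{The time interval}
Let $B_1\subset\R^d$ be the unit ball, with $p_0=1$. By uniqueness and rotation invariance, the solutions are balls of radius $R^\sigma(t)$. On a short interval $[0,T_1]$, the function $R^0$ is strictly increasing, since $\ell_0>0$, and $R^\sigma\to R^0$ uniformly. Now let $\Omega$ consist of two unit balls whose centers are $2R^0(T_1/2)$ apart. The two components evolve independently until they touch. Hence $T^\sigma\to T_1/2=T^0$, which proves (ii).

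For (iii), take $\Omega=\{1<|x|<2\}\subset\R^d$ and $p_0=0$. The classical solution is stationary. For small $\sigma>0$ the solution is an annulus with radii $R_1<R_2$. Suppose that it exists on $[0,T]$ and that each radius stays within $1/4$ of its initial value. Then $|p|\le C\sigma$ by the maximum principle. In \eqref{green}, take the radial harmonic function with $\varphi'(R)=R^{1-d}$. Then
\[
\int_{\Gamma(t)}\kappa\,\g_n\varphi=(d-1)\,|\mathbb S^{d-1}|\,\big(R_1^{-1}+R_2^{-1}\big)\ge c>0,
\]
while $\int_{\Gamma(t)}\kappa V\varphi$ is the time derivative of a bounded function of $(R_1,R_2)$. Integrating \eqref{green} gives $\sigma T\le C$. So by the time $2C/\sigma$, the solution has either moved by $1/4$ or ceased to exist.

\subsection{Receding fronts}
The mechanism behind (iv) is the known ill-posedness of the supercooled problem; compare \cite{DF}. Let $x_*\in\Gamma$ satisfy $\g_Np_0(x_*)>0$. For large $k$, let $B_k\subset\Omega$ be the closed ball with center $x_*-4^{-k}N(x_*)$ and radius $4^{-k-1}$. Choose nonzero smooth functions $\psi_k\ge0$ supported in $B_k$, so small that $\psi=\sum\psi_k$ is smooth on $\M$.

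Suppose that the classical problem has a regular solution with initial temperature $p_0+\lambda\psi$. By Lemmas~\ref{L:formal} and~\ref{L:adapted}, $\ell_0=0$ and $\ell_1<0$ near $x_*$. So there are $T>0$ and a ball $B_*$ centered at $x_*$ such that $\Omega(t)\cap B_*\subset\Omega$ for $t\le T$, and $\Omega(T)\cap B_*=\emptyset$. By \eqref{green}, the function $U_\lambda=\int_0^Tp\,\mathbf 1_{\Omega(t)}\,dt$ satisfies
\[
\Delta U_\lambda=-(1+p_0+\lambda\psi)\mathbf 1_\Omega\quad\text{in }B_*,\qquad U_\lambda=0\quad\text{in }B_*\setminus\overline\Omega.
\]
Suppose that this happens for two values $\lambda\ne\lambda'$. Take a common ball $B_*$ whose boundary meets no $B_k$. Then $U=U_\lambda-U_{\lambda'}$ solves $\Delta U=(\lambda'-\lambda)\psi$ in $B_*$. It is harmonic in the connected open set $B_*\setminus(\{x_*\}\cup\bigcup_kB_k)$ and vanishes on an open part of that set, hence on all of it. The divergence theorem gives $\int\psi_k=0$ whenever $B_k\subset B_*$, a contradiction. \qed

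\appendix
\section{Auxiliary lemmas}\label{app}
We use the terminology of \cite{Ham}. A map between graded Fr\'echet spaces is \emph{tame} if it is continuous and, near each point, satisfies $\|\Phi(h)\|_n\le C_n(1+\|h\|_{n+n_1})$ for some $n_1$ and all large $n$. It is \emph{smooth tame} if it is smooth and all its derivatives are tame. A \emph{tame space} is a tame direct summand of a space of sequences $(b_l)$ in a Banach space, graded by the norms $\sum_le^{nl}\|b_l\|$.

\begin{lemma}\label{L:A}
\leavevmode
\begin{enumerate}
\item[(i)] For $0\le k\le n$ and $i,j\ge0$,
\[
[c]_{i+k}\|f\|_{\Hh^{j+n-k}}\le C\big([c]_i\|f\|_{\Hh^{j+n}}+[c]_{i+n}\|f\|_{\Hh^j}\big),
\]
and the same holds with the norms $[f]$ in place of the Sobolev norms.
\item[(ii)] For integers $k,l\ge0$ with $n=k+l\ge1$,
\[
\|t^{-k}f\|_{\Hh^l}\le C\|f\|_{\Hh^n}^{l/n}\,\|t^{-n}f\|_{\Hh^0}^{k/n}\le C\|f\|_n.
\]
\item[(iii)] Derivatives, traces, multiplication by powers of $t$ on $\F$, the inclusion $\F\subset\B$, and the products $\B\times\B\to\B$ and $\B\times\F\to\F$ are smooth tame. If $\mathcal G(\sigma,r,x,\mathbf h)$ is smooth, then substitution of $(\sigma,\mathbf h)\in\R\times\B$ in $\mathcal G$ is smooth tame into $\B$. If also $\mathcal G(\sigma,r,x,0)$ is flat at $r=0$, substitution is smooth tame from $\R\times\F$ into $\F$.
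\item[(iv)] $\F(\Gamma)$ is a tame space.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the variable $\tau=\log t$. Part (i) follows from the usual interpolation inequalities and Young's inequality. For (ii), interpolate on each unit interval in $\tau$, where $t$ is comparable to a constant, and sum with H\"older's inequality.

Part (iii) follows from (i), (ii), the Sobolev and trace inequalities, and the Leibniz and chain rules. For its last assertion, write $\mathcal G=\mathcal G|_{\mathbf h=0}+\mathcal G_1\mathbf h$ with $\mathcal G_1$ smooth.

For (iv), use Seeley's extension to extend $f$ across $\tau=\log T$ to a function supported in $\tau\le\log T+1$. Take a partition of unity $\sum_{j\ge0}\chi_j^2=1$ on that half-line, with $\chi_j$ supported where $|\tau+j|\le C$ and with uniformly bounded derivatives. Take also Littlewood--Paley multipliers on $\R\times\Gamma$ with $\sum_{k\ge0}\Delta_k^2=1$, where $\Delta_k$ localizes to frequencies of size $e^k$. Then
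\[
\|f\|_n^2\simeq\sum_{j,k}e^{2n\max(j,k)}\|\Delta_k\chi_jf\|_{L^2}^2.
\]
Grouping the terms by $l=\max(j,k)$ maps $\F(\Gamma)$ tamely into sequences in $\ell^2(L^2)$. The map $(f_{jk})\mapsto\sum\chi_j\Delta_kf_{jk}$, followed by restriction, is a tame left inverse.
\end{proof}

\begin{theorem}[{\cite[Theorems II.3.1.1 and III.1.1.1]{Ham}}]\label{T:NM}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\mathcal A(h)$ be a smooth tame family of bijective linear maps between graded Fr\'echet spaces, with $h$ in an open set. If $(h,f)\mapsto\mathcal A(h)^{-1}f$ is continuous and tame, then it is smooth tame.
\item[(b)] Let $\Phi$ be a smooth tame map from an open subset of a tame space into a tame space. Suppose that $D\Phi(h)$ is bijective for every $h$, and that $(h,f)\mapsto D\Phi(h)^{-1}f$ is smooth tame. Then $\Phi$ is locally invertible, and each local inverse is smooth tame.
\end{enumerate}
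\end{theorem}

In our applications of (a), continuity follows from \eqref{tame} and the identity
\[
\mathcal A(h)^{-1}-\mathcal A(h')^{-1}=\mathcal A(h)^{-1}\big(\mathcal A(h')-\mathcal A(h)\big)\mathcal A(h')^{-1}.
\]

\begin{thebibliography}{99}
\bibitem{Lu} \textsc{Luckhaus, S.}: Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. \emph{European J. Appl. Math.} \textbf{1}, 101--111 (1990)
\end{thebibliography}

\end{document}
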